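# Saturation of weak localization by long-range self-avoiding memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the weak localization (WL) correction for a diffusing electron that is repelled by its own earlier trajectory, with no scaling ansatz for the return probability. For a memory kernel $V$ in the stationary regime, we prove that the correction is infrared finite whenever $1/(p^2\hat V(p))$ is integrable at $p=0$. In two dimensions (2D) this includes every tail $V\sim r^{\alpha-2}$ with $0<\alpha<2$. For these kernels we determine the correction up to an additive constant, uniformly in dephasing rate, magnetic field and memory strength. The logarithm stops at a memory length and the remainder decays as a power of the sample size. Flory's exponents appear as rigorous one-sided bounds for one member of the family.

*Introduction*— The scaling theory of localization [1] excludes a 2D metal because ordinary planar diffusion is recurrent. The interference of time reversed loops is proportional to the integrated return probability, which diverges logarithmically [2]. Long flights or hops can weaken this divergence [3], and static correlated drifts can make a planar walk transient [4].

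Akhanjee [5] proposed that memory can do the same. He inserted Flory's law $R\sim t^{3/(d+2)}$ into the estimate $R^{-d}$ for the return density, and obtained finite corrections that scale as $R^{-2/3}$ in 2D and $R^{-4/3}$ in 3D. Both steps are heuristic. For the uniform self-avoiding walk on $\mathbb Z^2$, the known bound $n^{-1/2+o(1)}$ on the closing probability [6] is not summable, although recent polygon estimates give summability on the honeycomb lattice [7]. These ensembles also weight a completed path. They do not describe a particle that responds only to its past.

The causal model is the "true" self-avoiding walk [8] or its continuum version, the self-repelling Brownian polymer [9]. A long-range variant was studied by renormalization [10]. The polymer has a Gaussian stationary environment [11,12] and is diffusive in $d\ge3$ [12]. For short-range repulsion in 2D, there are logarithmic bounds on its diffusivity [13] and a weak coupling limit theorem [14]. To our knowledge, its planar return integral has not been shown to converge for any kernel. Here we prove convergence for long-range memory and evaluate the resulting correction.

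*Semi-classical weak localization*— We use units in which the mean free path $l$ and the bare diffusion constant $D$ equal one, and write $\int_p=\int d^dp/(2\pi)^d$. Returns are resolved with a fixed probability density $f\propto\chi^2$, where $\hat\chi\ge0$ is smooth, radial and supported in $|p|\le1/2$. Thus $\hat f$ vanishes for $|p|>1$, and $f>0$ for $|x|\le2$. With $f_L(x)=L^{-d}f(x/L)$, the return density at resolution $L\ge 1$ is

$$P_L(t)=\int dx\,f_L(x)\,\mathbb E_xf_L(X_t),\tag{1}$$

where $\mathbb E_x$ averages over disorder and over trajectories starting at $x$. As in Refs. [2,5], we take the correction to be

$$\delta\sigma=-\frac{2e^2D}{\pi\hbar}\,I(\lambda,B),\qquad 
I=\mathrm{Re}\int_0^\infty\! dt\,e^{-\lambda t}\!\int\! dx\,f(x)\,\mathbb E_x\big[e^{i\theta_t}f(X_t)\big].\tag{2}$$

Here $\lambda=1/\tau_\varphi$. In 2D the magnetic phase is $\theta_t=\int_0^t a(X_s)\cdot dX_s$, with $a=\frac B2(-x_2,x_1)$ and the charge $2e$ absorbed in $B$. In other dimensions we set $B=0$.

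A sample of size $L$ lacks the modes $k\lesssim1/L$, which we implement by replacing $P_1$ with $P_1-P_L$. At $\lambda=B=0$ this gives

$$\delta\sigma(L)-\delta\sigma(\infty)=\frac{2e^2D}{\pi\hbar}J(L),\qquad J(L)=\int_0^\infty P_L(t)\,dt .\tag{3}$$

Clearly $|I(\lambda,B)|\le J(1)$. Below, $c$ and $C$ are positive constants that depend only on $d$, $f$ and the kernel exponent $\alpha$.

*Non-Markovian transport*— Let $V(x)=\int_p\hat V(p)e^{ip\cdot x}$, where $\hat V\ge0$ is even and has finite moments of all orders. The trajectory obeys

$$dX_t=\sqrt2\,dW_t+\Big[b(X_t)-\int_0^t\nabla V(X_t-X_s)\,ds\Big]dt,\tag{4}$$

with $W$ a Brownian motion. The static force $b$ is an independent centered Gaussian gradient field with

$$\mathbb E\,b_i(x)b_j(y)=\int_p\frac{p_ip_j}{p^2}\hat V(p)e^{ip\cdot(x-y)}.\tag{5}$$

This is the stationary regime of Refs. [11–14]. Almost surely $b$ is smooth and grows at most linearly, so Eq. (4) has a unique global solution. The law of $X_t-X_0$ does not depend on the starting point.

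We first reduce the memory to finitely many modes, as is done on compact manifolds in Ref. [15]. Let $\mathcal H$ be the real Hilbert space of functions with $u(-p)=\overline{u(p)}$ and scalar product $(u,v)=\int_p\hat Vu\bar v$. Define

$$q_j(x)=i\frac{p_j}{|p|}e^{-ip\cdot x},\qquad h(x)=\sum_j\partial_jq_j(x)=|p|e^{-ip\cdot x}.$$

Then $(q_i(x),q_j(y))$ is the covariance (5), and $(q_j(x),h(y))=-\partial_jV(x-y)$. Given an orthonormal basis $e_m$, let $\kappa_m(x)$ be the vector with components $(e_m,q_j(x))$. It is bounded with all its derivatives, and $\nabla\cdot\kappa_m=(e_m,h)$. With independent standard normal amplitudes $\xi_m$,

$$b=\sum_m\xi_m\kappa_m,\qquad-\nabla V(x-y)=\sum_m\kappa_m(x)\,\nabla\!\cdot\!\kappa_m(y).\tag{6}$$

Keeping $n$ terms turns Eq. (4) into the Markov system

$$dX=\sqrt2\,dW+\sum_{m\le n}\xi_m\kappa_m(X)\,dt,\qquad d\xi_m=\nabla\!\cdot\!\kappa_m(X)\,dt.\tag{7}$$

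This system has two properties that we need.

(i) It preserves $\mu=dx\otimes\gamma$, where $\gamma$ is the standard Gaussian measure on $\mathbb R^n$. The $\mu$-divergence of the drift is $\sum\xi_m\nabla\cdot\kappa_m-\sum\xi_m\nabla\cdot\kappa_m=0$, and the noise only translates $x$. Liouville's theorem therefore applies for each fixed path $W$.

(ii) Its trajectories converge to those of Eq. (4). Both series in Eq. (6) converge with their derivatives, uniformly on compact sets. For the first this holds almost surely, by martingale convergence in local Sobolev spaces. For the second it holds because $q_j$ and $h$ are smooth $\mathcal H$-valued maps. Gronwall's inequality then gives uniform convergence of $X$ on bounded time intervals, and $\theta_t$ converges in probability.

*Finiteness of the correction*— The first result holds in any dimension and at any strength of the memory.

**Theorem 1.** *Suppose that*

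$$\int_{|p|<1}\frac{d^dp}{p^2\hat V(p)}<\infty,\qquad\text{and set}\qquad s_L^2=\int_p\frac{\hat f(Lp)^2}{p^2\hat V(p)}.\tag{8}$$

*Let $X_0$ have density $f_L$, let $O=\int_0^\infty f_L(X_t)\,dt$, and let $N$ be standard normal. Then for all $u\ge0$,*

$$\mathbb P(O>u)\le\mathbb P(2s_L|N|>u),\qquad\text{and hence}\qquad J(L)\le\sqrt{8/\pi}\;s_L.\tag{9}$$

*In particular, $\delta\sigma$ is bounded uniformly in $\tau_\varphi$ and $B$, and the expected time spent in any bounded set is finite.*

*Proof.* Choose the first basis vector to be $e_1=\hat f(Lp)/(s_L|p|\hat V)$. Then $\nabla\cdot\kappa_1=f_L/s_L$. Along Eq. (7), the variable $Z=s_L\xi_1$ therefore satisfies

$$\dot Z_t=f_L(X_t)\ge0.\tag{10}$$

So $Z$ only increases, while under $\mu$ it has the fixed density $\rho$ of $s_LN$. We use $Z$ as a clock, in the spirit of the Ray–Knight description of one-dimensional self-repulsion [16].

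Write $\langle\!\langle\cdot\rangle\!\rangle$ for the integral over initial data with respect to $\mu$, averaged over $W$. For bounded $\phi\ge0$, Eq. (10) and property (i) give

$$\Big\langle\!\Big\langle\int_{Z_0}^{Z_T}\phi(z)\,dz\Big\rangle\!\Big\rangle=\int_0^T\langle\!\langle\phi(Z_t)f_L(X_t)\rangle\!\rangle\,dt=T\int\phi\rho\,dz.$$

The trajectories that cross the level $z$ by time $T$ thus have total weight $T\rho(z)$, for almost every $z$. A trajectory with $Z_0<z$ and $Z_T>z+u$ crosses both $z$ and $z+u$. Integrating over $z$,

$$\langle\!\langle(Z_T-Z_0-u)_+\rangle\!\rangle\le T\int\min\{\rho(z),\rho(z+u)\}\,dz=T\,\mathbb P(2s_L|N|>u).\tag{11}$$

Now fix $S>0$. By monotonicity, every trajectory satisfies

$$\int_0^T\dot Z_t\,\mathbf 1\{Z_{t+S}-Z_t>u\}\,dt\le(Z_{T+S}-Z_0-u)_+ .$$

By (i), the left side integrates to $T\,\mathbb P(O_S>u)$, where $O_S=\int_0^Sf_L(X_t)\,dt$ and $X_0$ has density $f_L$. Equation (11) gives

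$$\mathbb P(O_S>u)\le(1+S/T)\,\mathbb P(2s_L|N|>u).$$

Let $T\to\infty$, then $n\to\infty$ using (ii) and Fatou's lemma, and finally $S\to\infty$. This proves the tail bound, and $J(L)=\mathbb E\,O$ gives the second inequality in Eq. (9). The last claim follows from $P_L(t)\ge cL^{-d}\,\mathbb P_0(|X_t|\le L)$. ∎

The proof used only that $W$ is continuous, independent of $b$, and has stationary increments. It therefore covers stationary ballistic flights between collisions as well as diffusion.

In 2D, condition (8) already holds if $\hat V(p)\ge c\ln^\beta(2/|p|)$ for $|p|<1$, with $\beta>1$. In $d=1$ it never holds, since the Cauchy–Schwarz inequality would make $1/|p|$ integrable. This is consistent with the special role of $d=1$ in Ref. [5].

*Flory scaling and scale dependent corrections*— From now on let $d\ge2$ and

$$\hat V(p)=g|p|^{-\alpha}e^{-p^2},\qquad0<\alpha<d,\tag{12}$$

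so that $V(r)\propto g\,r^{\alpha-d}$ at large $r$. In 2D we define the memory length $L_g=g^{-1/\alpha}$.

**Theorem 2.** *For $L\ge1$ and $t>0$,*

$$J(L)\le Cg^{-1/2}L^{-(d-2+\alpha)/2},\qquad\mathbb P_0\Big(\max_{s\le t}|X_s|\le L\Big)\le Ce^{-cgt^2/L^{d+2-\alpha}}.\tag{13}$$

*If $d=2$, $g\le1$ and $L\ge L_g$, then*

$$c\,(L/L_g)^{-2\alpha/(2+\alpha)}\le J(L)\le C\,(L/L_g)^{-\alpha/2}.\tag{14}$$

The trajectory thus spreads at least as fast as $t^{2/(d+2-\alpha)}$. For $\alpha=(d+2)/3$ this exponent is Flory's $3/(d+2)$. The first bound in Eq. (13) then scales as $L^{-2/3}$ in 2D and $L^{-4/3}$ in 3D, the two powers proposed in Ref. [5].

For the lower bounds we use the variational resolvent method [13,17], adapted to include the magnetic phase. Let $d=2$, $\lambda>0$, $\nabla_a=\nabla+ia$ and $H=\lambda-\nabla_a^2$, and put $\|u\|_\pm^2=\langle u,H^{\pm1}u\rangle$. Let $I[\Phi]$ denote the quantity $I$ of Eq. (2) with $\bar\Phi(x)\Phi(X_t)$ in place of $f(x)f(X_t)$.

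**Lemma.** *For Schwartz functions $\Phi$ and $\psi\neq0$,*

$$\frac{(\mathrm{Re}\langle\psi,\Phi\rangle)^2}{\|\psi\|_+^2+\mathbb E\|b\cdot\nabla_a\psi\|_-^2}\le I[\Phi]\le\|\Phi\|_-^2.\tag{15}$$

*The same holds for compactly supported Lipschitz $\psi$.*

*Proof.* With the phase included, Eq. (7) defines a contraction semigroup on $L^2(\mu)$ with generator $\nabla_a^2+A$, where

$$A=\sum_{m\le n}\big(\xi_m\kappa_m\cdot\nabla_a+\nabla\!\cdot\!\kappa_m\,\partial_{\xi_m}\big).$$

Consider the smooth functions whose derivatives all decay rapidly in $x$ and grow at most exponentially in $\xi$. The derivatives of the flow up to time $t$ are bounded by $e^{C_{n,t}(1+|\xi|)}$, so this dense class is invariant and hence is a core. Integration by parts shows that $A$ is antisymmetric on it.

Therefore $u=(H-A)^{-1}\Phi$ satisfies $I[\Phi]=\mathrm{Re}\langle\Phi,u\rangle=\|u\|_+^2$. The upper bound follows from $\|u\|_+^2\le\|\Phi\|_-\|u\|_+$. For the lower bound,

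$$|\langle\psi,\Phi\rangle|=|\langle(H+A)\psi,u\rangle|\le\|(H+A)\psi\|_-\,\|u\|_+ .$$

By antisymmetry, $\|(H+A)\psi\|_-^2=\|\psi\|_+^2+\|A\psi\|_-^2$. Since $\psi$ depends only on $x$,

$$\|A\psi\|_-^2=\sum_{m\le n}\|\kappa_m\cdot\nabla_a\psi\|_-^2\le\mathbb E\|b\cdot\nabla_a\psi\|_-^2 .$$

Let $n\to\infty$ using (ii). Lipschitz $\psi$ follow by mollification. ∎

We also need the following consequence of Eqs. (5) and (12). For a planar vector field $G$ and $\ell>0$,

$$\mathbb E\big\langle b\cdot G,(\ell^{-2}-\nabla^2)^{-1}b\cdot G\big\rangle\le g\ell^\alpha\int_k|\hat G(k)|^2\,\omega(\ell k),\qquad\omega(k)=\int_p\frac{|p|^{-\alpha}}{1+|k+p|^2}.\tag{16}$$

The function $\omega$ is bounded, and is $O(|k|^{-\alpha}\ln|k|)$ at infinity. Hence $\omega\in L^r$ for every $r>2/\alpha$.

*Proof of Theorem 2.* Scaling gives $s_L^2\le Cg^{-1}L^{-(d-2+\alpha)}$, so Theorem 1 yields both upper bounds on $J$. A starting point drawn from $f_L$ lies in $|x|\le L$ with probability $c$. If the displacement then stays below $L$ until time $t$, we have $O\ge ctL^{-d}$. The Gaussian tail in Eq. (9) gives the second part of Eq. (13).

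For the lower bound, take $B=0$ and $\Phi=\psi=f_L$ in the Lemma, and $\ell=\lambda^{-1/2}$ in Eq. (16). For every $\lambda>0$,

$$J(L)\ge I[f_L]\ge\frac{c}{1+\lambda L^2+g\lambda^{-\alpha/2}}.$$

The choice $\lambda=L_g^{-2}(L/L_g)^{-4/(2+\alpha)}$ proves Eq. (14). ∎

*Saturation and magnetoconductance in 2D*— Let $L_\varphi=\lambda^{-1/2}$ and $L_B=B^{-1/2}$. Memory enters the correction as a third cutoff length.

**Theorem 3.** *Let $d=2$, $0<g\le1$ and $0\le\lambda,B\le1$. Then*

$$\Big|I(\lambda,B)-\frac1{2\pi}\ln\min(L_\varphi,L_B,L_g)\Big|\le C.\tag{17}$$

*Proof.* We may assume $\lambda>0$, since $J(1)<\infty$ allows the limit $\lambda\to0$ by dominated convergence.

*Upper bounds.* At $B=0$ we have $I[\Phi]=\int_k|\hat\Phi|^2\,\mathcal C(k)$, with the Cooperon

$$\mathcal C(k)=\mathrm{Re}\int_0^\infty e^{-\lambda t}\,\mathbb E_0e^{ik\cdot X_t}\,dt.$$

Since $\Phi$ is arbitrary, the Lemma gives $0\le\mathcal C(k)\le1/(\lambda+k^2)$. Choose $c_0<1$ so that $\hat f\ge1/2$ for $|k|\le c_0$. In $I(\lambda,0)$, the modes $|k|<c_0/L_g$ contribute at most $4J(L_g)$, which is bounded by Eq. (14). The modes $c_0/L_g<|k|<1$ contribute at most $(2\pi)^{-1}\ln(L_g/c_0)$. Letting $\lambda\to0$,

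$$|I(\lambda,B)|\le J(1)\le\frac1{2\pi}\ln L_g+C.\tag{18}$$

Next, the Landau heat kernel $e^{t\nabla_a^2}$ has modulus at most $B/(4\pi\sinh Bt)$. The Lemma therefore also gives

$$I\le\|f\|_2^2+\int_1^\infty\frac{Be^{-\lambda t}\,dt}{4\pi\sinh Bt}\le\frac1{2\pi}\ln\min(L_\varphi,L_B)+C.$$

*Lower bound when $\ell=\min(L_\varphi,L_B)\le L_g$.* Take the trial function

$$\psi(x)=\frac1{2\pi}\ln_+\frac{\ell}{\max(|x|,1)} .$$

It vanishes for $|x|>\ell$. We have $\lambda\le\ell^{-2}$, and $|a|\le1/\ell$ for $|x|\le2\ell$. Direct integration gives

$$\langle\psi,f\rangle\ge\frac{\ln\ell}{2\pi}-C,\qquad\|\psi\|_+^2\le\frac{\ln\ell}{2\pi}+C.\tag{19}$$

It remains to bound the memory term, with $G=\nabla_a\psi$. Let $\zeta$ be a cutoff equal to one for $|x|\le\ell$ and zero for $|x|\ge2\ell$, with $|\nabla\zeta|\le1/\ell$. The lowest Landau level gives $H\ge\lambda+B\ge\ell^{-2}$. For every $\phi$ it follows that

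$$\ell^{-2}\|\zeta\phi\|_2^2+\|\nabla(\zeta\phi)\|_2^2\le C\|\phi\|_+^2 .$$

Because $\langle b\cdot G,\phi\rangle=\langle b\cdot G,\zeta\phi\rangle$, duality bounds $\mathbb E\|b\cdot G\|_-^2$ by $C$ times the left side of Eq. (16).

Fix a finite $r>2/\alpha$ and define $q<2$ by $2/q=1+1/r$. Since $|G|\le C/|x|$ and $G$ vanishes for $|x|>\ell$, we have $\|G\|_q^2\le C\ell^{2/r}$. The Hölder and Hausdorff–Young inequalities then give

$$\mathbb E\|b\cdot G\|_-^2\le Cg\ell^\alpha\,\ell^{-2/r}\|\omega\|_r\|G\|_q^2\le Cg\ell^\alpha\le C.$$

Insert this and Eq. (19) into Eq. (15), and use $x^2/y\ge2x-y$. The result is $I\ge(2\pi)^{-1}\ln\ell-C$.

*Lower bound when $\ell>L_g$.* Put $\lambda_g=L_g^{-2}>\lambda$. Since $P_1\ge0$,

$$|I(\lambda,B)-I(\lambda_g,B)|\le\int_0^\infty(1-e^{-\lambda_gt})P_1(t)\,dt=J(1)-I(\lambda_g,0)\le C.$$

The last step uses Eq. (18) and the previous case. The previous case also gives $I(\lambda_g,B)\ge(2\pi)^{-1}\ln L_g-C$, which completes the proof. ∎

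*Discussion and concluding remarks*— Restoring units, Theorem 3 reads

$$\delta\sigma=-\frac{e^2}{\pi^2\hbar}\Big[\ln\frac{\min(L_\varphi,L_B,L_g)}{l}+O(1)\Big].\tag{20}$$

Arbitrarily weak long-range memory therefore cuts off the 2D logarithm, even at zero temperature and zero field. The Drude conductivity is $\sigma_0=e^2k_Fl/2\pi\hbar$, so the correction stays small on all scales when $1+\ln(L_g/l)\ll k_Fl$. This makes quantitative the condition of weak disorder in Ref. [5].

In a transport measurement the effect would resemble a saturating dephasing length, with a logarithmic magnetoconductance only for $L_B<L_g$. For a $1/r$ memory kernel, $\alpha=1$. The spreading is then at least $t^{2/3}$, and the remainder $\delta\sigma(L)-\delta\sigma(\infty)$ lies between constant multiples of $(L/L_g)^{-2/3}$ and $(L/L_g)^{-1/2}$.

These results have the following limits.

- They concern the semi-classical expression (2), which we assume, as does Ref. [5]. They do not prove the existence of extended states for a microscopic Hamiltonian.
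- They use the stationary disorder (5).
- We have not shown that condition (8) is necessary. It fails for short-range repulsion in 2D, and Theorem 1 says nothing about that case or about the uniform self-avoiding walk.
- We do not treat the reaction-diffusion model of Ref. [5].

Power counting suggests that the upper exponent in Eq. (14) is the exact one. Proving this, and finding the corresponding power of $\tau_\varphi$, remain open.
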